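\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\mathbf{p}}\newcommand{\rr}{\mathfrak{r}}
\newcommand{\OO}{\mathcal{O}}\newcommand{\CC}{\mathcal{C}}
\newcommand{\ord}{\operatorname{ord}}\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Nm}{\operatorname{N}}\newcommand{\ind}{\operatorname{ind}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Primes dividing analytic Tate--Shafarevich orders]{On the primes dividing analytic Tate--Shafarevich orders in cyclotomic towers}
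\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G40, 11F67. Secondary: 11R23, 11G05}
\keywords{Birch and Swinnerton-Dyer, Tate--Shafarevich group, modular symbol, $p$-adic $L$-function, power reciprocity}

\begin{abstract}
Iwasawa theory describes the power of $p$ in the order of the Tate--Shafarevich group along a cyclotomic $\Z_p$-extension. We study the other primes. For every weight two newform, every good prime $p$ and almost every $m$, we prove that infinitely many primes divide the jumps in the analytic order of $\Sha$ along the tower $\Q(\mu_{mp^n})$. For $m=1$ we give a criterion in terms of $p$-adic $L$-functions, and verify it for $X_0(11)$ at $p=5$. The proofs use power reciprocity in place of lower bounds for central $L$-values.
\end{abstract}

\maketitle

\section{Introduction}

Let $f=\sum a_nq^n$ be a newform of weight two and level $N$, let $A$ be its abelian variety, and let $p\nmid N$ be a prime. Write $\Q_n$ for the layer of degree $p^n$ in the cyclotomic $\Z_p$-extension $\Q_\infty$ of $\Q$. For an abelian field $F$, put $F_n=F\Q_n$. The conjecture of Birch and Swinnerton-Dyer (BSD) predicts a value $\#\Sha^{an}(A/F_n)$ for the order of $\Sha(A/F_n)$. For large $n$, the jump
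\[
s_n(F):=\#\Sha^{an}(A/F_n)\,\big/\,\#\Sha^{an}(A/F_{n-1})
\]
is a non-zero rational number. We say that a prime $r$ \emph{divides} it if $\ord_r s_n(F)>0$.

The power of $p$ in $s_n(\Q)$ is given by Iwasawa invariants. This is due to Mazur and Swinnerton-Dyer \cite{MSD} at ordinary primes, and to Kurihara \cite{Kur}, Perrin-Riou \cite{PR} and Pollack \cite{Pol} in various supersingular cases. Sprung \cite{Spr} treated all slopes, outside some sporadic cases, with his pair $L_p^\sharp,L_p^\flat$. The $\mu$-invariants in these formulas are now known to vanish in many cases \cite{GZ,HY,PT}.

All of the formulas give $\ord_p s_n(\Q)=O(p^n)$, whereas the discriminant in the BSD quotient has logarithm of size $np^n$. So most of $\Sha$ should come from primes other than $p$. A single prime $\ell\neq p$ is also expected to contribute only $O(p^n)$. This rate can occur in the presence of an $\ell$-isogeny \cite{DD}, and for $p=2,3$ the exact contribution has been found by He and Yan \cite{HY}. This leads to the following question: \emph{Do infinitely many primes divide the numbers $s_n(F)$?}

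For class numbers of imaginary abelian fields, Washington proved that infinitely many primes occur \cite{W1}, each $\ell\ne p$ to a bounded power \cite{W2}. There one knows the size of the relative class number, because the $L$-values lie at the edge of the critical strip. Our $L$-values lie at the center, and no useful lower bound for their product is known. To our knowledge, it had not even been excluded that their algebraic parts are all $S$-units for one finite set $S$.

Our main theorem answers the question over almost all cyclotomic base fields. Put $\pp=p$ for odd $p$, and $\pp=4$ for $p=2$. \emph{Almost all $m$} means all positive integers prime to $Np$ outside a set of density zero.

\begin{theorem}\label{main}
Let $f$ be a newform of weight two and $p$ a good prime. For almost all $m$, infinitely many primes divide the numbers $s_n(\Q(\mu_{\pp m}))$. More precisely, it suffices that $m$ be prime to $Np$ and have a prime factor in a certain set of primes of positive density.
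\end{theorem}

There is no hypothesis on the slope, the rank, the character or the residual representations of $f$. We also obtain information on each individual layer.

\begin{theorem}\label{layers}
There is an integer $k$, depending only on $p$ and $\dim A$, so that infinitely many primes $\ell$ have the following property. For almost all $m$, with $F=\Q(\mu_{\pp m})$, and for all large $n$, at least one of these holds:
\begin{enumerate}
\item $s_n(F)$ is divisible by a prime that splits completely in $\Q_{n-k}$;
\item $s_n(\Q)$ is divisible by $\ell$.
\end{enumerate}
In both cases, the prime-to-$p$ part of the numerator of $s_n(F)$ exceeds $p^n$.
\end{theorem}

For an elliptic curve and odd $p$, one can take $k=4$.

When $m=1$, we use $p$-adic $L$-functions instead. Let $A$ be an elliptic curve and $p\geq5$. To the $n$th layer of $\Q(\mu_{p^\infty})$ we attach power residue symbols $J_n$. Theorem \ref{criterion} shows that $J_n$ is eventually constant when $p$ is ordinary. When $p$ is supersingular, it eventually depends only on the parity of $n$, through $L_p^\sharp$ and $L_p^\flat$. Thus a computation in one layer can prove that infinitely many primes appear. We carry this out in one case.

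\begin{theorem}\label{eleven}
Let $A=X_0(11)$ and $p=5$. For all large $n$, the number $s_n(\Q(\mu_5))$ is divisible by a prime $r\equiv\pm1\pmod{5^n}$. In particular, infinitely many primes divide the jumps along the tower $\Q(\mu_{5^\infty})$.
\end{theorem}

By contrast, the isogenous curve $X_1(11)$ has trivial $5$-primary Selmer group over $\Q(\mu_{5^\infty})$ \cite[Chapter 5]{CS}.

Here is the idea behind Theorem \ref{main}. A fixed prime has large residue degree high in the tower. So an element supported on a fixed finite set of primes gives trivial power residue symbols, and by reciprocity this restricts its class modulo a well chosen prime $\ell$. On the other hand, twisting by a character of order $\ell$ multiplies the special value, modulo $\ell$, by an Euler factor. We choose the twist so that this factor violates the restriction.

The congruence between twists is classical; see for instance \cite{FKK}. The idea that it can force $\Sha$ to be non-trivial appears in work of V.~Dokchitser, Evans and Wiersema \cite{DEW}, who work over one field at a time. Theorem \ref{eleven} uses Mazur's congruence between modular symbols and Dedekind sums \cite{Maz}.

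\subsection{Organization of Paper}
Part 1 is preparatory. Section 2 relates $s_n(F)$ to modular symbols, and Section 3 explains how a power residue symbol detects a prime that splits far up the tower. Part 2 contains the main results. Section 4 proves Theorems \ref{main} and \ref{layers}, Section 5 gives the criterion for $m=1$, and Section 6 treats $X_0(11)$.

\subsection{Outlook}
Our answer is incomplete in three ways. First, we do not settle the case $F=\Q$, where the symbols of Section 5 are trivial. Second, the theorems concern analytic orders. The same statements for the groups $\Sha(A/F_n)$ would follow from the $r$-part of BSD for almost all $r$, which we do not prove. Third, the lower bound in Theorem \ref{layers} is far below the expected size of $s_n(F)$. We also prove nothing new about the vanishing of $\mu$-invariants, which remains the main open problem for the $p$-part.

\part{Special values and power residue symbols}

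\section{The special values of a modular form}

Let $\epsilon$ be the character of $f$. Let $\OO(f)$ be the ring of integers of its coefficient field, which has degree $g=\dim A$, and let $f^\sigma$ run through the $g$ conjugates of $f$. Fix primitive $p^n$th roots of unity $\zeta_n$ with $\zeta_{n+1}^p=\zeta_n$.

For $x\in\Q$, put $\varphi(f,x)=2\pi i\int_{i\infty}^xf(z)\,dz$. By \cite{Man,Shi}, we can choose periods $\Omega^\pm_{f^\sigma}$ so that the modular symbols
\[
[x]^\pm_{f^\sigma}:=\frac{\varphi(f^\sigma,x)\pm\varphi(f^\sigma,-x)}{2\Omega^\pm_{f^\sigma}}
\]
satisfy $[x]_f^\pm\in\OO(f)$ and $[x]^\pm_{f^\sigma}=\sigma([x]^\pm_f)$. For a prime $c\nmid N$, they obey the Hecke relation
\begin{equation}\label{hecke}
\sum_{b\bmod c}\left[\frac{x+b}{c}\right]_f^\pm=a_c[x]_f^\pm-\epsilon(c)[cx]_f^\pm .
\end{equation}

\begin{definition}
For a primitive Dirichlet character $\eta$ of conductor $M$ and sign $\pm$, put
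\[
\theta(\eta):=\prod_\sigma\sum_{a\bmod M}\eta(a)\left[\frac aM\right]^\pm_{f^\sigma}
=\prod_\sigma\frac{\tau(\eta)L(f^\sigma,\bar\eta,1)}{\Omega^\pm_{f^\sigma}} .
\]
\end{definition}

Here $\tau(\eta)$ is the Gauss sum, and the equality is Birch's formula \cite[\S I.8]{MTT}. The first product is a polynomial with integer coefficients in the values of $\eta$. So $\theta(\eta)\in\Z[\eta]$, and $\theta$ commutes with Galois conjugation of characters.

\begin{lemma}[Congruence Lemma]\label{congruence}
Let $\chi$ be an even primitive character of order $p^n$ and $p$-power conductor. Let $\ell\neq p$ be an odd prime. Let $c\neq p$ be a prime with $c\equiv1\pmod{N\ell}$ and $a_c\equiv t\pmod{\ell\OO(f)}$ for some $t\in\Z$. Put $y=\prod_\psi\theta(\psi\chi)$, where $\psi$ runs through the $\ell-1$ characters of order $\ell$ modulo $c$. Then $y\in\Z[\zeta_n]$, and
\[
y\equiv\Big(\big(t-\chi(c)-\bar\chi(c)\big)^g\,\theta(\chi)\Big)^{\ell-1}\pmod{\ell}.
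\]
\end{lemma}

\begin{proof}
An automorphism fixing $\zeta_n$ permutes the factors of $y$, so $y\in\Z[\zeta_n]$. Let $M$ be the conductor of $\chi$. Summing \eqref{hecke} against $\chi$ and removing the multiples of $c$ gives
\[
\sum_{a\in(\Z/cM\Z)^\times}\chi(a)\left[\frac a{cM}\right]_f^+
=\big(a_c-\bar\chi(c)-\chi(c)\big)\sum_{a\bmod M}\chi(a)\left[\frac aM\right]_f^+ ,
\]
and likewise for each $f^\sigma$. Each $\psi$ is even, and its values on units are $\equiv1$ modulo the prime of $\Q(\mu_\ell)$ above $\ell$. This proves the congruence modulo that prime. Both sides lie in $\Z[\zeta_n]$, where $\ell$ is unramified, so it holds modulo $\ell$.
\end{proof}

\subsection{The analytic order of $\Sha$}
From now on, $F$ is a subfield of $\Q(\mu_{\pp m})$ with $m$ prime to $Np$. We put
\[
\#\Sha^{an}(A/F_n):=\frac{L^*(A/F_n,1)\,|D(F_n)|^{g/2}\,\#A(F_n)_{tor}\,\#A^\vee(F_n)_{tor}}{\Omega(A/F_n)\,R(A/F_n)\,\mathrm{Tam}(A/F_n)} ,
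\]
where $L^*$ is the leading Taylor coefficient, $D$ the discriminant, $\Omega$ the period, $R$ the regulator, and $\mathrm{Tam}$ the product of the Tamagawa numbers. For $n\geq1$, let
\[
X_n(F):=\prod_\psi\prod_\chi\theta(\psi\chi)\in\Z .
\]
Here $\psi$ runs through the characters of $F$, and $\chi$ through the characters of $\Q_n$ of exact order $p^n$. If $F'\subset F$, then $X_n(F')$ divides $X_n(F)$.

\begin{proposition}\label{bsd}
There is a finite set $S$ of primes, containing $p$ and independent of $F$, so that for $n$ large in terms of $F$ we have $X_n(F)\neq0$, and $s_n(F)/X_n(F)$ is a rational $S$-unit.
\end{proposition}

\begin{proof}
The characters of $F_n$ that do not belong to $F_{n-1}$ are the $\psi\chi$ above. By Rohrlich's theorem \cite{Roh}, $X_n(F)\neq0$ for large $n$. By the conductor--discriminant formula, the jump in $L^*\cdot|D|^{g/2}$ then has absolute value
\[
|X_n(F)|\prod_{\psi,\chi,\sigma}\big|\Omega_{f^\sigma}^{\psi(-1)}\big| .
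\]

The points of $A$ and of $A^\vee$ over $F\Q_\infty$ form finitely generated groups \cite[Theorem 14.4]{Kat}. So the torsion terms become constant, and the regulator is eventually multiplied by a power of $p$ at each step. The primes dividing $N$ are unramified and finitely decomposed in $F\Q_\infty$. So the Tamagawa product becomes constant, and the N\'eron model commutes with base change to $F_n$.

It follows that $\Omega(A/F_n)=\Omega_\R^{r_1}\Omega_\C^{r_2}$, where $(r_1,r_2)$ is the signature of $F_n$, and $\Omega_\R,\Omega_\C$ are the N\'eron volumes of $A(\R)$ and $A(\C)$. These volumes are rational multiples of $\prod_\sigma|\Omega^+_{f^\sigma}|$ and $\prod_\sigma|\Omega^+_{f^\sigma}\Omega^-_{f^\sigma}|$ respectively. Indeed, in rational bases the period matrix of sign $\pm$ has entries $\sum_\sigma\sigma(u_iv_k)\Omega^\pm_{f^\sigma}$ for two bases $(u_i),(v_k)$ of the coefficient field. Its determinant is $\det(\mathrm{Tr}\,u_iv_k)\prod_\sigma\Omega^\pm_{f^\sigma}$.

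All $\psi$ are even if $F$ is real, and half of them are even otherwise. So the periods cancel up to powers of two fixed rational numbers. Let $S$ consist of $p$ and the primes occurring in those two numbers.
\end{proof}

\section{Power residue symbols}

Fix $j\geq1$ with $p^j>2$, and let $k$ be a number field containing $\zeta_j$. For $x,y\in k^\times$ whose divisors share no prime away from $p$, put
\[
\leg xy_k:=\prod_{\rr\nmid p}\leg x\rr^{\ord_\rr y}\in\mu_{p^j},
\]
where $\leg x\rr$ is the $p^j$th power residue symbol. Write $(x,y)_v$ for the Hilbert symbol of order $p^j$. We use the following standard facts; see \cite[V.3 and VI.8]{Neu}.
\begin{enumerate}
\item[(R1)] $\leg xy_k\leg yx_k^{-1}=\prod_{v\mid p}(x,y)_v$.
\item[(R2)] Both symbols are equivariant for automorphisms of the field.
\item[(R3)] Let $k'/k$ be finite, $\beta\in k^\times$ and $x\in k'^\times$. Then $\leg x\beta_{k'}=\leg{\Nm_{k'/k}x}{\beta}_k$. For $v'\mid v$ we have $(\beta,x)_{v'}=(\beta,\Nm x)_v$, with the local norm.
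\item[(R4)] If $\rr'$ has residue degree $d$ over $\rr$, then $\leg\beta{\rr'}=\leg\beta\rr^d$.
\end{enumerate}

\begin{lemma}[Splitting Lemma]\label{splitting}
Let $K/\Q$ be abelian of degree prime to $p$, and let $n\geq2j$. Let $\beta\in K(\zeta_j)^\times$, and let $x$ be a non-zero integer of $K(\zeta_n)$ with $\leg\beta x_{K(\zeta_n)}\neq1$. Then the absolute norm of $x$ is divisible by a prime $r\neq p$ that splits completely in $\Q_{n-2j}$.
\end{lemma}

\begin{proof}
Some prime $\rr\nmid p$ dividing $x$ has $\leg\beta\rr\neq1$. Let $r$ be the rational prime below it. By (R4), the residue degree of $\rr$ over $K(\zeta_j)$ is not divisible by $p^j$. Neither is $[K(\zeta_j):\Q]$. So the residue degree of $\rr$ over $\Q$ has $p$-part at most $p^{2j-2}$. Since $K(\zeta_n)$ contains the cyclic field $\Q_{n-2}$, the prime $r$ splits completely in $\Q_{n-2j}$.
\end{proof}

No prime splits completely in $\Q_\infty$. So if the lemma applies for infinitely many $n$ with $j$ fixed, it produces infinitely many primes.

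\part{The primes dividing $\Sha^{an}$ in the cyclotomic direction}

\section{Towers with an auxiliary conductor}

Put $e=1$ for odd $p$ and $e=3$ for $p=2$. In this section, we take
\[
j:=e+1+\ord_p(2g).
\]
Given primes $\ell$ and $c\equiv1\pmod\ell$, let $F^c$ be the subfield of $\Q(\mu_c)$ of degree $\ell$.

\begin{theorem}\label{auxiliary}
For infinitely many primes $\ell$, there are an integer $P\geq1$ and sets $\CC_\nu$, for $\nu\in\Z/P\Z$, with the following properties.
\begin{enumerate}
\item Each $\CC_\nu$ is a set of primes $c\equiv1\pmod{N\ell}$ of positive density, not containing $p$.
\item Let $n\geq2j$ and $c\in\CC_{n\bmod P}$. If $\ell\nmid X_n(\Q)$, then $X_n(F^c)$ is non-zero and divisible by a prime $r\neq p$ that splits completely in $\Q_{n-2j}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\ell$, $\beta$ and $W$ from Lemma \ref{ell} below, with $\ell$ large enough for Lemma \ref{c}. Since $W$ has order prime to $p$, there is a unique power $w_n$ of $W$ with $w_n^{p^{n-j}}=W$. It depends only on $n$ modulo some $P$. Let $\CC_{n\bmod P}$ be the set that Lemma \ref{c} attaches to $w_n$.

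Fix $n$ and $c$ as in (2), and write $w=w_n$. As $c$ is inert in $\Q_\infty$, some character $\chi$ of $\Q_n$ has $\chi(c)=\zeta_n$. Put $x=\theta(\chi)$, and let $y$ be as in the Congruence Lemma \ref{congruence}. The norms of $x$ and $xy$ from $\Q(\zeta_n)$ to $\Q$ are $X_n(\Q)$ and $X_n(F^c)$. In $\Z[\zeta_n]/\ell$ we have
\begin{equation}\label{yu}
y=(u^gx)^{\ell-1},\qquad u:=w+w^{-1}-\zeta_n-\zeta_n^{-1}=w^{-1}(w-\zeta_n)(w-\zeta_n^{-1}).
\end{equation}
Here $x$ is a unit by hypothesis, and $u$ is a unit because $w$ has order prime to $p$. So $y$ is prime to $\ell$, and $X_n(F^c)\neq0$.

Suppose that no prime $r$ as in (2) exists. By the Splitting Lemma \ref{splitting}, $\leg\beta x=\leg\beta y=1$. Since $\beta$ is a $p^j$th power locally at $p$, (R1) gives $\leg x\beta=\leg y\beta=1$. The symbol $\leg{\cdot}\beta$ is a character of $(\Z[\zeta_n]/\ell)^\times$, so \eqref{yu} yields
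\[
\leg u\beta_{\Q(\zeta_n)}^{g(\ell-1)}=1 .
\]
The minimal polynomial of $\zeta_n$ over $\Q(\zeta_j)$ is $X^{p^{n-j}}-\zeta_j$. Hence the norm of $u$ to $\Z[\zeta_j]/\ell$ is $W^{-1}(W-\zeta_j)(W-\zeta_j^{-1})$. By (R3), this contradicts Lemma \ref{ell}(b).
\end{proof}

The reciprocals of a set of primes of positive density have divergent sum. So for each $\ell$ as above, almost all $m$ have a prime factor in every one of the sets $\CC_\nu$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $F=\Q(\mu_{\pp m})$. By Proposition \ref{bsd}, it is enough to show that infinitely many primes divide the non-zero $X_n(F)$. If infinitely many primes divide the non-zero $X_n(\Q)$, this holds for every $m$.

Otherwise, choose $\ell$ in Theorem \ref{auxiliary} dividing none of the non-zero $X_n(\Q)$. Suppose that $m$ has a prime factor $c\in\CC_0$. Then $X_n(F^c)$ divides $X_n(F)$. So for every large multiple $n$ of $P$, the number $X_n(F)$ has a prime factor that splits completely in $\Q_{n-2j}$. This gives infinitely many primes.
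\end{proof}

\begin{proof}[Proof of Theorem \ref{layers}]
Take $k=2j$, and take $\ell\notin S$ as in Theorem \ref{auxiliary}. Let $m$ have a prime factor in every $\CC_\nu$, and let $n$ be large. Then either $r=\ell$ divides $X_n(\Q)$, or a prime $r$ that splits completely in $\Q_{n-k}$ divides $X_n(F^c)$ for some $c\mid m$. In the second case also $r\notin S$, because $n$ is large. Proposition \ref{bsd} now gives the alternative.

Both $X_n(\Q)$ and $X_n(F^c)$ are norms from $\Z[\zeta_n]$. So $X_n(F)$ is divisible by the norm of a prime of $\Z[\zeta_n]$ above $r$. This norm is $\equiv1\pmod{p^n}$, which gives the lower bound.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} applies equally to the cyclic base fields $F^c$ with $c\in\CC_0$. When $p\leq3$ and $\epsilon$ is trivial, He and Yan \cite[Theorems 1.5 and 1.12]{HY} show that for all but finitely many $\ell$, we have $\ell\nmid X_n(\Q)$ for large $n$. In that case, the first alternative of Theorem \ref{layers} holds in every large layer.
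\end{remark}

\subsection{Tools for the proof of Theorem \ref{auxiliary}}

\begin{lemma}\label{ell}
There are infinitely many primes $\ell\equiv1\pmod N$ for which there exist $\beta\in\Q(\zeta_j)^\times$ and $W\in\F_\ell^\times$ with the following properties.
\begin{enumerate}
\item[(a)] $\beta$ is a unit away from $\ell$, and is a $p^j$th power in $\Q_p(\zeta_j)$.
\item[(b)] $W$ has order prime to $p$, and
\[
\leg{W^{-1}(W-\zeta_j)(W-\zeta_j^{-1})}{\beta}_{\Q(\zeta_j)}^{g(\ell-1)}\neq1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Every ray class contains infinitely many primes of degree one. So there are infinitely many primes $\ell$ that are norms of elements $\varpi\in\Z[\mu_\pp]$ with
\[
\varpi\equiv1+\pp\pmod{p^{j+2}},\qquad\varpi\equiv1\pmod N .
\]
Such an $\ell\neq p$ splits completely in $\Q(\mu_\pp)$, so $\varpi$ and $\bar\varpi$ are coprime. Taking norms gives $\ell\equiv1\pmod N$ and $\ord_p(\ell-1)=e$. Put $\beta=\varpi/\bar\varpi$. Then $\beta\equiv1\pmod{p^{j+2}}$, which gives (a).

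Let $\rho=\leg\cdot\beta$, a character of $(\Z[\zeta_j]/\ell)^\times$. It has order exactly $p^j$, since $\beta$ has valuation one at the primes above $\varpi$. As $\ord_p(2g(\ell-1))=j-1$, the character
\[
\rho':=\rho^{2g(\ell-1)}
\]
is non-trivial. From $\bar\beta=\beta^{-1}$ and (R2), we get $\rho(\bar x)=\rho(x)$. Also $\rho^{\ell-1}$ is trivial on $\F_\ell^\times$. So the expression in (b) equals $\rho'(W-\zeta_j)$. Note that $W-\zeta_j$ is a unit for every $W\in\F_\ell$, because $j>e$.

The elements $z^{p^e}$ of $\F_\ell^\times$ have order prime to $p$, and
\[
\sum_{z\in\F_\ell^\times}\rho'(z^{p^e}-\zeta_j)=\sum_{\xi^{p^e}=1}\ \sum_{W\in\F_\ell^\times}\xi(W)\rho'(W-\zeta_j),
\]
where $\xi$ denotes a character of $\F_\ell^\times$. The map $G\mapsto\xi(G(0))\rho'(G(\zeta_j))$ is a non-trivial Dirichlet character of $\F_\ell[X]$ modulo $X\Phi_{p^j}(X)$. The inner sum is its sum over the polynomials $W-X$. By Weil's theorem \cite[Chapters 4 and 9]{Ros}, that sum has absolute value at most $p^j\sqrt\ell$. For large $\ell$, the whole sum is therefore smaller than $\ell-1$ in absolute value. So some $W=z^{p^e}$ has $\rho'(W-\zeta_j)\neq1$.
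\end{proof}

\begin{lemma}\label{c}
Let $\ell\equiv1\pmod N$ be a sufficiently large prime, and let $w\in\F_\ell^\times$. There is a set of primes $c$ of positive density so that $c$ is inert in $\Q_\infty$ and
\[
c\equiv1\pmod{N\ell},\qquad a_c\equiv w+w^{-1}\pmod{\ell\OO(f)} .
\]
\end{lemma}

\begin{proof}
Suppose first that $f$ has no complex multiplication. Let $L$ be the field cut out by its Galois representation in $\mathrm{GL}_2(\OO(f)/\ell)$. For large $\ell$, the image contains a conjugate of $\mathrm{SL}_2(\F_\ell)$, by \cite[Theorem 3.1]{Rib}. This group is perfect, so it lies in the image of the commutator subgroup. Hence some element of $\Gal(L(\mu_{N\ell})/\Q)$ has trace $w+w^{-1}$ and fixes $\mu_{N\ell}$. The field $L(\mu_{N\ell})$ is unramified at $p$, so it is linearly disjoint from $\Q_1$. We may thus extend the element so that it generates $\Gal(\Q_1/\Q)$. Now apply Chebotarev's theorem.

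Suppose next that $f$ comes from a Hecke character of an imaginary quadratic field $K_0$. The discriminant of $K_0$ divides $N$, so $\ell$ splits in $K_0$ and $p$ is unramified. Consider the elements $\pi\in\OO_{K_0}$ of prime norm $c$ with $\pi\equiv1\pmod N$, with image $(w,w^{-1})$ in $\OO_{K_0}/\ell=\F_\ell\times\F_\ell$, and lying in a fixed class modulo $p^3$ of norm $1+\pp$. Their norms form a set of primes of positive density. The Hecke character sends $(\pi)$ to $\pi$ and $(\bar\pi)$ to $\bar\pi$. So $a_c=\pi+\bar\pi$, and $c$ has the required properties.
\end{proof}

\section{The tower of $p$-power roots of unity}

In this section, $A$ is an elliptic curve, $p\geq5$, and $j\geq1$ is arbitrary. Put $K=\Q(\mu_{p-1})$. The prime $p$ splits completely in $K$. Above each place $v\mid p$ of $K$ there is one place of $K(\zeta_n)$, with completion $\Q_p(\zeta_n)$.

Fix a Dirichlet character $\psi$ modulo $p$ and a topological generator $\gamma$ of $\Gal(\Q_\infty/\Q)$. Let $\chi_n$ be the character with $\chi_n(\gamma)=\zeta_n$, and put $\theta_n=\theta(\psi\chi_n)\in K(\zeta_n)$. In the completion at $v$, the interpolation formulas read
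\begin{equation}\label{interpolation}
\theta_n=\begin{cases}\alpha^{n+1}L_v(\zeta_n-1)&\text{if $p$ is ordinary,}\\
\pm\, P_n(\zeta_n)\,L_v^*(\zeta_n-1)&\text{if $p$ is supersingular.}\end{cases}
\end{equation}
See \cite{MTT} for the first line, and \cite[Proposition 6.18]{Pol} or \cite{Spr} for the second. Here $\alpha\in\Z_p^\times$ is the unit root, $*\in\{\sharp,\flat\}$ depends only on the parity of $n$, and $P_n$ is the product of the $\Phi_{p^k}$ with $1\leq k<n$ and $k\not\equiv n\pmod2$. The series $L_v,L_v^\sharp,L_v^\flat\in\Z_p[[T]]$ are the $p$-adic $L$-functions on the branch determined by $\psi$ and $v$. They are non-zero by \cite{Roh}.

\begin{theorem}\label{criterion}
Let $\beta\in K^\times$ be a unit away from $p$. Choose $n_0\geq2j$ so that $p^{n_0}-p^{n_0-1}$ is at least twice the $\lambda$-invariant of each series in \eqref{interpolation}. For $n\geq n_0$, put
\[
J_n:=\leg\beta{\theta_n}_{K(\zeta_n)} .
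\]
\begin{enumerate}
\item If $p$ is ordinary, then $J_{n+1}=J_n$. If $p$ is supersingular, then $J_{n+2}=J_n$.
\item If $J_n\neq1$ for one $n\geq n_0$, then infinitely many primes divide the numbers $s_n(\Q(\mu_p))$.
\end{enumerate}
\end{theorem}

\begin{proof}
The condition on $n_0$ ensures that $\theta_n\neq0$. The number $P_n(\zeta_n)$ is a unit away from $p$, so dividing $\theta_n$ by it does not change $J_n$. By (R1), \eqref{interpolation} and part (a) of the Stability Lemma below,
\[
J_n=\prod_{v\mid p}\big(\beta,L_v(\zeta_n-1)\big)_v ,
\]
with $L_v^*$ in place of $L_v$ in the supersingular case. Part (b) of that lemma gives (1). The absolute norm of $\theta_n$ divides a power of $X_n(\Q(\mu_p))$. So (2) follows from (1), the Splitting Lemma \ref{splitting} and Proposition \ref{bsd}.
\end{proof}

Write $(\ ,\ )_n$ for the Hilbert symbol of $\Q_p(\zeta_n)$. A congruence modulo $\sqrt p$ means one modulo the elements of valuation $\ord_p\geq\frac12$.

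\begin{lemma}[Stability Lemma]\label{stability}
Let $b\in\Q_p^\times$ and $n\geq2j$.
\begin{enumerate}
\item[(a)] We have $(b,x)_n=1$ if $x\in\Q_p^\times$, or if $x\equiv1\pmod{\sqrt p}$.
\item[(b)] If $L\in\Z_p[[T]]$ is non-zero and $2\lambda(L)\leq p^n-p^{n-1}$, then
\[
(b,L(\zeta_{n+1}-1))_{n+1}=(b,L(\zeta_n-1))_n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), it suffices by (R3) to show that the norm of $x$ to $\Q_p(\zeta_j)$ is a $p^j$th power. For $x\in\Q_p^\times$, this norm is $x^{p^{n-j}}$. Now let $x\equiv1\pmod{\sqrt p}$. Since $\frac12>\frac1{p-1}$, we have $x=\exp z$ with $\ord_pz\geq\frac12$. The field $\Q_p(\zeta_j)$ has an element of valuation $\frac12$, and the trace maps $\Z_p[\zeta_n]$ into $p^{n-j}\Z_p[\zeta_j]$. So $\ord_p\mathrm{Tr}\,z\geq j+\frac12$, and the norm of $x$ is the $p^j$th power of $\exp(p^{-j}\mathrm{Tr}\,z)$.

For (b), we may assume by (a) that $p\nmid L$. Then $\ord_pL(\zeta_n-1)\leq\frac12$. Coleman's norm operator is the identity modulo $p$ \cite{Col}, so the norm of $L(\zeta_{n+1}-1)$ to $\Q_p(\zeta_n)$ is $\equiv L(\zeta_n-1)\pmod p$. The quotient of these two numbers is thus $\equiv1\pmod{\sqrt p}$. Now use (R3) and (a).
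\end{proof}

\section{The curve $X_0(11)$}

Let $A=X_0(11)$, $p=5$ and $j=1$, so that $K=\Q(i)$. The prime $5$ is ordinary. Choose
\[
\psi(2)=i,\qquad\chi_n(2)=\zeta_n,\qquad\beta=\frac{2-i}{2+i}.
\]
Write $\zeta=\zeta_2$, a primitive $25$th root of unity, and $\eta=\psi\chi_2$, an odd character of conductor $125$. Normalize $\Omega_f^-$ so that the symbols $[x]_f^-$ generate $\Z$. Put
\[
H:=\sum_{0<a<125/2}\eta(a)\in\Z[i,\zeta].
\]

\begin{proof}[Proof of Theorem \ref{eleven}]
By Lemmas \ref{eisenstein} and \ref{computation} below, $\theta_2$ is prime to $5$. So both series $L_v$ are units, and Theorem \ref{criterion} applies with $n_0=2$. By (R1) and Lemma \ref{stability}(a), the symbol $\leg\beta x$ of an element $x$ prime to $5$ depends only on $x$ modulo $\sqrt5$, and is trivial for rational $x$. Since $\bar\beta=\beta^{-1}$, the two lemmas and (R2) give
\[
J_n=J_2=\leg\beta{H\bar H}=\leg\beta H^2\neq1\qquad\text{for all }n\geq2 .
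\]

Hence some prime $\rr\nmid5$ dividing $\theta_n$ has $\leg\beta\rr\neq1$. Let $\F$ be the residue field of $\Q(i)$ below $\rr$, and let $r$ be its characteristic. Since $\beta$ is not a fifth power in $\F$, this field contains $\mu_5$. By (R4), $\rr$ has residue degree one over $\Q(i,\zeta_1)$. So $\F$ contains $\mu_{5^n}$, and $r^2\equiv1\pmod{5^n}$. The prime $r$ divides $X_n(\Q(\mu_5))$, and lies outside $S$ for large $n$. Proposition \ref{bsd} finishes the proof.
\end{proof}

\subsection{Tools for the proof of Theorem \ref{eleven}}

The first lemma is a case of the Eisenstein congruence of \cite{Maz}.

\begin{lemma}\label{eisenstein}
We have $\theta_2\equiv t\,u\,H\bar H\pmod{\sqrt5}$ for an integer $t$ prime to $5$ and a unit $u$ of $\Z[i,\zeta]$.
\end{lemma}

\begin{proof}
The function $h=(\Delta(z)/\Delta(11z))^{1/2}$ on $X_0(11)$ has divisor $5(0)-5(\infty)$. The periods of $\frac1{2\pi i}\,d\log h$ define a homomorphism $\Psi:\Gamma_0(11)\to\Z$. For $M>0$, Dedekind's transformation law gives
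\[
\Psi\begin{pmatrix}*&a\\11a'&M\end{pmatrix}=-6\big(s(a,M)-s(11a,M)\big)-\frac{5(a+a')}M ,
\]
where $s(\ ,\ )$ is the Dedekind sum.

Modulo $5$, the map $\Psi$ kills parabolic elements, so it defines a class in $H^1(X_0(11),\F_5)$. The class is odd for complex conjugation, since $\Psi$ changes sign with $(a,a')$. It is non-zero, since $\Psi=-4$ when $a=a'=2$ and $M=5$. The odd part of $H^1$ has dimension one, and $[0]_f^-=0$. So $[a/M]_f^-$ is congruent modulo $5$ to a fixed non-zero multiple of the displayed expression.

Take $M=125$ and $0<a,a'<M$, so that $11aa'\equiv-1\pmod M$. Put $B=\frac1M\sum_a\eta(a)a$. Since $\eta$ is primitive, $\sum_a\eta(a)s(a,M)=B\bar B$. Thus, up to an integer prime to $5$,
\begin{equation}\label{dedekind}
\theta_2\equiv6\big(1-\bar\eta(11)\big)B\bar B+5B+5\,\bar\eta(-11)\bar B\pmod5 .
\end{equation}
The usual half-sum formula says $H=(\bar\eta(2)-2)B$, and we have
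\[
(\eta(2)-2)(\bar\eta(2)-2)=5-2i(\zeta-\zeta^{-1}).
\]
This number has valuation $\frac1{20}$ at both places above $5$. So the last two terms of \eqref{dedekind} vanish modulo $\sqrt5$. The first term is congruent modulo $\sqrt5$ to
\[
3i\,\frac{1-\bar\eta(11)}{\zeta-\zeta^{-1}}\,H\bar H .
\]
The fraction is a unit, because $\eta(11)$ is a primitive $25$th root of unity.
\end{proof}

\begin{lemma}\label{computation}
The element $H$ is prime to $5$, and $\leg\beta H\neq1$.
\end{lemma}

\begin{proof}
Let $x\mapsto x^\pm$ be the two embeddings of $\Q(i,\zeta)$ in $\Q_5(\zeta)$ that fix $\zeta$, with $i^+\equiv2$ and $i^-\equiv3\pmod5$. Then $b:=\beta^+\in\Q_5$ has valuation one, and $\beta^-=b^{-1}$. By (R1),
\begin{equation}\label{plusminus}
\leg\beta x=(b,x^+/x^-)_2 .
\end{equation}
Identify $\Z_5[\zeta]/\sqrt5$ with $\F_5[T]/T^{10}$ by sending $\zeta$ to $X=1+T$, and let $G$ be its unit group. By Lemma \ref{stability}(a), the symbol $(b,\cdot)_2$ induces a character of $G$. This character is non-trivial. Indeed, $\Q_5(b^{1/5})$ is not Galois over $\Q_5$, so it lies in no unramified extension of $\Q_5(\zeta)$.

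\emph{Step 1: a space containing the character.} Let $V$ be the space of homomorphisms $\phi:G\to\F_5$ with $\phi(U(X^a))=a\,\phi(U)$ for all $a\in\mu_4\subset\Z_5^\times$. Written additively, our character lies in $V$, by (R2). The element $a$ acts on the $k$th graded piece of the unit filtration by $a^k$. So only the pieces with $k=1,5,9$ can contribute to $V$. Moreover, $1+T^5$ is a fifth power. Hence $\dim V\leq2$.

For $U\in\F_5[[T]]^\times$, write
\[
X\,U'/U=\sum_kd_kT^k=\int_{\Z_5}X^x\,d\nu_U(x)
\]
with an $\F_5$-valued measure $\nu_U$. Let $\ind(x)\in\F_5$ be the index of $x$ modulo $25$ to the base $2$, and put $\ind(x)=0$ if $5\mid x$. Evaluating on the residues modulo $25$ shows that
\[
\ind(x)=\binom x2+4\binom x3+3\binom x6+3\binom x7+3\binom x8 .
\]
Define
\[
\delta(U):=d_0,\qquad\kappa(U):=\int\ind(x)\,d\nu_U=d_2+4d_3+3(d_6+d_7+d_8).
\]
These are homomorphisms that depend only on $U$ modulo $T^{10}$. They lie in $V$, because $\nu_{U(X^a)}=a\cdot a_*\nu_U$ and $\ind$ is invariant under $\mu_4$.

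\emph{Step 2: the values.} Listing the powers of $2$ modulo $125$ gives $H=(1+i)H_0$, where $H_0=\sum_{k=0}^{24}i^{t_k}\zeta^k$ and
\[
(t_k)=(0,0,1,2,0,\ \ 0,3,3,3,1,\ \ 1,2,2,3,2,\ \ 3,0,3,1,3,\ \ 2,1,1,0,1).
\]
In $\F_5[T]/T^{10}$, this yields
\begin{align*}
H_0^+&=1+T+T^3+2T^4+T^5+3T^6+2T^7+2T^8+2T^9,\\
H_0^-&=1+2T+3T^2+4T^3+3T^4+4T^6+4T^7+4T^9 .
\end{align*}
In particular, $H$ is prime to $5$. Division of power series gives the following table.
\[
\begin{array}{c|c|c|c|c}
U&(d_0,\dots,d_8)&\delta&\kappa&\kappa-2\delta\\\hline
1-2X&(2,3,4,2,1,3,4,2,1)&2&3&4\\
1-3X&(4,3,3,3,3,3,3,3,3)&4&2&4\\
H_0^+&(1,0,3,2,4,0,1,1,2)&1&3&1\\
H_0^-&(2,4,4,1,1,1,3,3,2)&2&2&3
\end{array}
\]

\emph{Step 3: conclusion.} The first two rows show that $\delta$ and $\kappa$ are linearly independent, so they span $V$. The element $1-i\zeta$ is a global unit. By \eqref{plusminus}, our character therefore kills $(1-2X)/(1-3X)$, on which $(\delta,\kappa)=(3,1)$. So it is a non-zero multiple of $\kappa-2\delta$. By the last two rows, it does not kill $H^+/H^-$.
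\end{proof}

\end{document}
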